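\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\def\PA{{\widehat A}}
\def\PB{{\widehat B}}
\def\PY{{\widehat Y}}
\def\cO{\mathcal{O}}
\def\cL{\mathcal{L}}
\def\cF{\mathcal{F}}
\def\cD{\mathcal{D}}
\def\cJ{\mathcal{J}}
\def\C{\mathbf{C}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\len}{length}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{prop}[lemm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{defi}[lemm]{Definition}
\newtheorem{exam}[lemm]{Example}
\newtheorem{sett}[lemm]{Setting}

\begin{document}
\title[Pluricanonical systems and finite schemes]{Separation of finite schemes by pluricanonical systems in maximal Albanese dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a variety of maximal Albanese dimension. We prove that a dense open subset of its tetracanonical image has no trisecant lines, and that the same holds for the tricanonical image if $X$ is of general type. More generally, we find the optimal order of birational very ampleness of $|mK_X|$ in every Kodaira dimension. If $\chi(\omega_X)>0$ and $m\geq4$, this order is $2m-4$ when $X$ is covered by curves of genus $2$, and at least $3m-6$ otherwise.
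\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety of maximal Albanese dimension. After work of Chen and Hacon \cite{CH1,CH2}, Jiang \cite{J} and Tirabassi \cite{Ti}, it was shown by Jiang, Lahoz and Tirabassi \cite{JLT} that $|4K_X|$ defines the Iitaka fibration, and that $|3K_X|$ is birational when $X$ is of general type. Neither multiple can be lowered. Here we strengthen the conclusion.

A line bundle $L$ \emph{separates} a finite subscheme $Z$ if $H^0(L)\to H^0(L|_Z)$ is onto. As in \cite{BDELU}, $L$ is \emph{birationally $r$-very ample} if it separates all subschemes of length at most $r+1$ of some dense open set. Birationality is the case $r=1$, and $r=2$ also excludes trisecant lines. If $g:X\to W$ is the Iitaka fibration, we say that $mK_X$ has this property \emph{on the Iitaka base} if the rank one sheaf $g_*\omega_X^m$ has it. Theorems \ref{thm:gt}, \ref{thm:gap} and \ref{thm:iitaka} give the following.

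\begin{thmA}
Let $X$ be a smooth projective variety of maximal Albanese dimension, and let $m\geq2$.
\begin{enumerate}
\item $mK_X$ is birationally $(2\lfloor m/2\rfloor-2)$-very ample on the Iitaka base. In particular, $4K_X$ is birationally $2$-very ample there.
\item If $X$ is of general type, then $mK_X$ is birationally $(2m-4)$-very ample. In particular, $3K_X$ is birationally $2$-very ample.
\item If $\chi(\omega_X)>0$, $m\geq4$, and $X$ is not covered by curves of geometric genus $2$, then $mK_X$ is birationally $(3m-6)$-very ample.
\end{enumerate}
\end{thmA}

All three bounds are optimal for every $m$, and (3) fails for $m=3$ (Examples \ref{ex:curves}--\ref{ex:iitaka}). For $m\geq 3$, a variety covered by curves of genus $2$ attains the bound in (2). So when $\chi(\omega_X)>0$ and $m\geq4$, statement (3) characterizes equality in (2), and shows that no value strictly between $2m-4$ and $3m-6$ occurs. We do not know whether (3) extends to varieties of general type with $\chi(\omega_X)=0$.

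The closest earlier result of higher order is due to Pareschi and Popa \cite[Thm.~5.7]{PP2}. They proved that $mK_X$ is $(m-2)$-jet ample where the Albanese map is finite, if $X$ is minimal of general type and its Albanese image is not ruled by tori. Our bounds concern lengths, and we make no claim about jets. For surfaces, such questions are governed by the Reider-type theorem of Beltrametti and Sommese \cite{BS}; see also \cite{AM} for abelian surfaces.

From \cite{JLT} we take the induction along a fibration defined by a cohomological support locus, and the ideas behind Lemmas \ref{lem:bundle}--\ref{lem:lift}. The new ingredient concerns a scheme $Z$ that is not separated. Multiplying a linear relation on $Z$ by paracanonical sections produces relations in lower degree. If these span a small space, then $Z$ lies over a small abelian subvariety and the relations are constant in the remaining directions (Lemma \ref{lem:conv}). This reduces the problem to curves and surfaces. When $\chi(\omega_X)=0$, one case survives this reduction. We show that $X$ is then an abelian cover of its Albanese variety, and finish by studying the branch divisor.

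\subsection*{Notation}
We write $a:X\to A$ for the Albanese map, $\PB=\Pic^0(B)$ for the dual of an abelian variety, and $V^j(\omega_X)=\{\alpha\in\PA\mid H^j(\omega_X\otimes\alpha)\neq0\}$. Line bundles are often written additively, and pull-backs of elements of $\Pic^0$ are omitted. The terms $IT^0$, $M$-regular and \emph{cgg} (continuously globally generated) are as in \cite{PP1}, and $GV$ is as in \cite{PPS}. A sheaf on $B$ is \emph{generated by twisted sections} if it is a quotient of a finite direct sum of elements of $\PB$. Images and intersections of finite schemes are scheme-theoretic. Fixed line bundles are tacitly trivialized on finite schemes.

\section{Preliminaries}

We use the following known facts.
\begin{itemize}
\item[(F1)] $M$-regular sheaves, and so $IT^0$ sheaves, are cgg \cite[Prop.~2.13]{PP1}.
\item[(F2)] Let $h:V\to B$ be a morphism from a smooth projective variety to an abelian variety. Then $h_*\omega_V=\bigoplus p_i^*\cF_i\otimes\tau_i^{-1}$, where the $p_i:B\to B_i$ are quotients with connected fibres, the $\cF_i$ are $M$-regular and the $\tau_i$ are torsion (\cite{CJ}, \cite[Thm.~A]{PPS}). For every $\alpha\in\Pic^0(V)$, the sheaf $h_*(\omega_V\otimes\alpha)$ is generated by twisted sections (apply \cite[Thm.~D]{PPS} to the direct image of the unitary local system $\alpha\oplus\bar\alpha$).
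\item[(F3)] Let $X$ be of maximal Albanese dimension. The components of $V^j(\omega_X)$ are torsion translates of abelian subvarieties of codimension at least $j$ \cite{GL,S}. A component of $V^0(\omega_X)$ of codimension $j$ lies in $V^j(\omega_X)$ \cite{EL}. Moreover $V^0(\omega_X)=-V^0(\omega_X)$ \cite{PPS}, and $\dim V^0(\omega_X)>0$ if $\kappa(X)>0$ \cite{CH1}. If $\kappa(X)=0$, the Albanese map is birational \cite{Ka}.
\end{itemize}

Each proof involves countably many varieties, maps and sections that are chosen independently of the finite scheme under study. We fix a countable algebraically closed field $k_0\subset\C$ over which they are defined. A finite subscheme is \emph{generic} if none of its points lies on a proper subvariety defined over $k_0$. The points may be in special position with respect to each other.

\begin{lemm}\label{lem:generic}
A torsion-free sheaf of rank one is birationally $r$-very ample if and only if it separates all generic subschemes of length at most $r+1$.
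\end{lemm}

\begin{proof}
Work on the open set where the sheaf is invertible. The non-separated schemes form a closed subset of the Hilbert scheme, defined over $k_0$. Suppose none of them is generic. Then this subset is covered by the countably many closed sets $\{Z\mid Z\cap V\neq\emptyset\}$, with $V$ a proper subvariety over $k_0$, hence by finitely many of them. Conversely, if a generic $Z$ is not separated, neither are its conjugates under $\mathrm{Aut}(\C/k_0)$, and every dense open set contains one of these.
\end{proof}

For the rest of this section, $Z$ is a finite scheme with a morphism $b:Z\to B$ to an abelian variety. Put $\cO=H^0(\cO_Z)$ and $\Omega=\cO^*$. The submodules of $\Omega$ are the duals of the subschemes of $Z$. For a finite $\cO$-module $N$ and $\beta\in\PB$, put $N(\beta)=N\otimes_{\cO}H^0(Z,b^*\beta)$. These spaces form a vector bundle on $\PB$, and $\Omega(\beta)$ is dual to $\cO(-\beta)$.

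\begin{defi}
A \emph{family} in $N$ is a subspace of $N(\beta)$ depending algebraically on a general $\beta\in\PB$. For a family of lines $c$, we also write $c(\beta)$ for a generator. A \emph{limit} of $c$ is a generator of a line in the closure of its graph. We say that $c$ has \emph{full support} if the general $c(\beta)$ has a nonzero component at each point of $Z$. A \emph{unit family} is a family of lines in $\cO$ whose general member is a unit.

Let $\PB'\subset\PB$ be an abelian subvariety, with dual quotient $B\to B'$. If $Z\to B'$ is constant, the spaces $N(\beta)$ along a coset of $\PB'$ are identified up to scalars. A family is \emph{flat along $\PB'$} if $Z\to B'$ is constant and the family is constant on the general coset.
\end{defi}

Let $H\subset B$ be the smallest closed subgroup with a coset containing $b(Z)$, and let $\PB_0$ be the dual of $B/H^0$. The image of $Z$ in $B/H^0$ is reduced, and its points differ by torsion. So along a coset of $\PB_0$ the spaces $N(\beta)$ are locally identified up to scalars. The monodromy is finite, and acts by distinct characters on the summands belonging to these points.

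For a family of lines $c$ and a general $\gamma$, let $\nu_c(\gamma)\subset T_0^*\PB$ be the annihilator of the space of directions in $\PB_0$ along which $c$ is stationary at $\gamma$. Two remarks will be used without mention. If $\nu_c$ is constant, it is the conormal space of an abelian subvariety, because the level sets of $c$ are algebraic. If $c$ has full support and $\nu_c$ lies in the conormal space of $\PB'$, then $c$ is flat along $\PB'$, because the monodromy characters must then agree on $\PB'$.

\begin{lemm}\label{lem:conv}
Let $s$ be a unit family and $c$ a family of lines in $N$ with full support. Assume that the product of a limit of $s$ and a limit of $c$ is never zero. Assume also that, for general $\beta$, the products $s(\alpha)c(\beta-\alpha)$ span a space of dimension at most $d+1$. Then
\[
\dim\big(\nu_s(\alpha)+\nu_c(\gamma)\big)\leq d\qquad\text{for general }(\alpha,\gamma).
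\]
\end{lemm}

\begin{proof}
Fix a general $\beta$. Take a smooth modification $G\to\PB$ on which $s(\alpha)$ and $c(\beta-\alpha)$ become line subbundles. Their product defines a morphism $G\to\mathbf P^d$. Let $\Phi$ be the connected component of the fibre through a general point. It is smooth and projective, of codimension at most $d$, and on it the product is spanned by a fixed $r\in N(\beta)$ with full support.

On a dense open subset of $\Phi$ we have $c(\beta-\alpha)\in\cO(-\alpha)r$. This condition is closed, so at every point of $\Phi$ there is $u\in\cO(-\alpha)$ with $s(\alpha)ur=r$. Hence $s$ is a unit on all of $\Phi$.

It follows that the Poincar\'e bundle on $Z\times\Phi$ is pulled back from $\Phi$. So $Z\to B\to\Pic^0(\Phi)$ is constant, and $\Phi$ maps into a coset of $\PB_0$. On a finite \'etale cover of $\Phi$, the family $s$ is then a morphism to the affine group $\cO^\times/\C^\times$, hence constant. Therefore $c=s^{-1}r$ is constant there too, and both $\nu_s(\alpha)$ and $\nu_c(\beta-\alpha)$ annihilate the tangent space of $\Phi$.
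\end{proof}

\begin{lemm}\label{lem:extend}
Let $s$ be a unit family and $Z'\subset Z$ a nonempty subscheme on which no limit of $s$ vanishes identically. If $s|_{Z'}$ is flat along $\PB'$, then so is $s$.
\end{lemm}

\begin{proof}
On a modification $\Phi$ of a general coset of $\PB'$, the family $s$ is a line subbundle. It maps isomorphically to the constant line $s|_{Z'}$, so it is numerically trivial. The value of $s$ at any point of $Z$ is thus a nonzero section of a numerically trivial line bundle, and has no zero. So $s$ is a unit on all of $\Phi$. As $\Pic^0(\Phi)=B'$, we conclude as in the previous proof.
\end{proof}

Let $W$ be a family in $\cO$. A subscheme $Z'$ is \emph{$W$-dependent} if $W(\beta)\to H^0(Z',b^*\beta)$ is not onto for general $\beta$. The \emph{relations} of $W$ form the family $W^\perp$, where $W^\perp(\gamma)\subset\Omega(\gamma)$ is the annihilator of $W(-\gamma)$. If $Z$ is a minimal $W$-dependent scheme, then no nonzero family of relations lies in a proper submodule of $\Omega$. In particular, any family of lines in $W^\perp$ then has full support.

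\begin{lemm}\label{lem:limits}
Let $s$ be a unit family and $W,W'$ families with $s(\alpha)W(\beta)\subset W'(\alpha+\beta)$. Let $c$ be a family of lines in $W'^\perp$ lying in no proper submodule of $\Omega$. Assume that all $W$-dependent subschemes have length at least $\lambda$.
\begin{enumerate}
\item If $\len Z\leq\lambda$, then $s$ is flat along $\PB$.
\item If $\len Z<2\lambda$, then no limit of $s$ vanishes identically on a subscheme of length at least $\lambda$. Moreover, the product of a limit of $s$ with a limit of $s$ or of $c$ is never zero.
\end{enumerate}
\end{lemm}

\begin{proof}
We have $s(\alpha)c(\gamma)\in W^\perp(\alpha+\gamma)$. By continuity this persists if one factor is a limit and the other is general. Let $s_0$ and $c_0$ be limits. The products $s_0c(\gamma)$ are nonzero, since the kernel of $s_0$ is a proper submodule of $\Omega$. So the submodule $s_0\Omega$ contains a nonzero family of relations of $W$, and has length at least $\lambda$. The same holds for $\cO c_0$.

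In case (1), every $s_0$ is therefore a unit, and Lemma \ref{lem:extend} applies with $Z'$ a point. In case (2), the kernel of $s_0$ on $\Omega$ has length less than $\lambda$, which gives all three assertions.
\end{proof}

\begin{lemm}\label{lem:fibre}
Let $b:V\to B$ be a morphism with $V$ smooth and projective. Let $L$ be a line bundle of one of the following kinds:
\begin{itemize}
\item $L\equiv K_V+\Delta+(\text{nef and big})$, where $\Delta$ has simple normal crossings and coefficients in $[0,1)$;
\item $L=kK_V$, where $k\geq2$ and $V$ is of general type.
\end{itemize}
Let $Z\subset V$ be generic, and let $W(\beta)$ be the image of $H^0(L+\beta)$. Let $c$ be a family of lines in $W^\perp$ that is flat along $\PB'$, and let $F$ be the fibre of $h:V\to B'$ containing $Z$. Then $c(\gamma)$ annihilates $H^0(F,L-\gamma)$ for general $\gamma$.
\end{lemm}

\begin{proof}
By Kawamata--Viehweg vanishing, applied on a minimal model \cite{BCHM} in the second case, $h_*(L-\gamma)$ is $IT^0$ and its fibre at $h(Z)$ is $H^0(F,L-\gamma)$. By (F1), this fibre is spanned by global sections of $L-\gamma-\beta'$ with $\beta'\in\PB'$ general. These are annihilated by $c(\gamma+\beta')=c(\gamma)$.
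\end{proof}

\section{Separation on the base and lifting from the fibres}

\begin{sett}\label{set:basic}
Let $X$ be of maximal Albanese dimension. A \emph{standard component} is a positive-dimensional component $T=\tau+\PB$ of some $V^j(\omega_X)$, $j\geq0$, of codimension $j$. We take $\tau$ torsion. By (F3), one exists if $\kappa(X)>0$. Let
\[
X\xrightarrow{\ f\ }Y\xrightarrow{\ b\ }B
\]
be a smooth birational model of the Stein factorization of $X\to B$, and put $\cL=R^jf_*(\omega_X\otimes\tau)$. If $\chi(\omega_X)>0$, we may take $T=\PA$, $Y=X$ and $\cL=K_X$.
\end{sett}

The next lemma is a variant of \cite[Lem.~3.3]{JLT}.

\begin{lemm}\label{lem:bundle}
On suitable models the following hold.
\begin{enumerate}
\item $\cL$ is a line bundle and $\cL\equiv K_Y+\Delta$, with $\Delta$ as in Lemma \ref{lem:fibre}. The sheaf $b_*\cL$ is generated by twisted sections.
\item $K_X+\tau-f^*\cL$ is effective.
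\item The sections of the general twists $\cL+\alpha$, $\alpha\in\PB$, generate a nef and big line bundle $M\subset\cL$. There is an algebraic family of sections $s(\alpha)\in H^0(M+\alpha)$ whose general members have no common zero.
\end{enumerate}
\end{lemm}

\begin{proof}
The general fibre of $f$ has dimension $j$ by \cite{GL}. Generic vanishing for higher direct images \cite{H} gives $H^0(\cL\otimes\alpha)=H^j(K_X+\tau+\alpha)\neq0$ for general $\alpha\in\PB$. So $\tau$ is trivial on the general fibre, and $\cL$ has rank one.

Let $\widetilde X\to X$ be the cyclic \'etale cover defined by $\tau$. The Stein factorization of $\widetilde X\to Y$ is a cyclic cover of $Y$ with the same group. We may assume that its branch divisor has simple normal crossings. Let $\pi:\PY\to Y$ be an equivariant resolution. By \cite[Prop.~7.6]{Ko}, $\cL$ is an eigensheaf of $\pi_*\omega_{\PY}$, which together with (F2) gives (1). Pulling back top forms from $\PY$ and wedging with $j$ general one-forms of $X$ gives a nonzero map $\cL\to f_*(\omega_X\otimes\tau)$, whence (2).

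The spaces $H^0(\cL+\alpha)$ do not depend on the model, so we may assume that $M$ is invertible. It is nef, being a quotient of a sum of numerically trivial bundles. Choose finitely many sections of distinct general twists without a common zero, and a family $s$ passing through them. On a general fibre of the Iitaka fibration of $M$, the divisor of $s(\alpha)s(-\alpha)$ is independent of $\alpha$. So $\PB$ restricts trivially to that fibre, which is therefore a point. Thus $M$ is big.
\end{proof}

The following argument, based on the constancy of an Euler characteristic, comes from the proof of \cite[Thm.~4.1]{JLT}.

\begin{lemm}\label{lem:nonvan}
If $X$ is of general type, then $2K_X-f^*\cL+\alpha$ is effective for all $\alpha\in\PA$.
\end{lemm}

\begin{proof}
Put $h=bf$ and take $\Gamma\in|K_X+\tau-f^*\cL|$. It is big on the general fibre of $f$, so $\Gamma+h^*H_0\sim_{\mathbf Q}\Theta+G$ with $H_0$ and $\Theta$ ample and $G$ effective. The multiplier ideal $\cJ=\cJ((1-\epsilon)\Gamma+\epsilon G)$ is independent of small $\epsilon>0$, and contains $\cO_X(-\Gamma)$. Put $\cF_\alpha=h_*(\cO_X(K_X+\Gamma+\alpha)\otimes\cJ)$.

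We have $\Gamma-((1-\epsilon)\Gamma+\epsilon G)\sim_{\mathbf Q}\epsilon(\Theta-h^*H_0)$, with $\epsilon$ as small as we like. By Nadel vanishing the higher direct images vanish, so $\chi(\cF_\alpha)$ is independent of $\alpha$. For the same reason, the pull-back of $\cF_\alpha$ by any isogeny, twisted by any ample line bundle, has no higher cohomology. So $\cF_\alpha$ is a $GV$-sheaf by Hacon's criterion \cite{H}.

Now $\cF_\tau\supset h_*(\omega_X\otimes\tau)\supset b_*\cL$, so $\chi(\cF_\tau)>0$. Hence the general twist of each $\cF_\alpha$ has a section, and semicontinuity finishes the proof.
\end{proof}

By Lemma \ref{lem:bundle}, $f$ factors through a model $g:X\to W$ of the Iitaka fibration. For general $y\in Y$, the map $X_y\to W_y$ is the Iitaka fibration of $X_y$, by easy addition. The next statement refines \cite[Lem.~3.5]{JLT}.

\begin{lemm}\label{lem:lift}
Let $m\geq3$, let $P\in\PA$ be trivial on the general fibre of $g$, and put $\cD=g_*(\omega_X^m\otimes P)$. Let $Z\subset W$ be generic, with image $Z_Y\subset Y$. Assume that the sections of $mK_{X_y}+P$ separate $Z\cap W_y$ for each $y\in Z_Y$. Let $J\subset\cO_{Z_Y}$ be an ideal such that $J(\beta)$ lies in the image of $H^0((m-2)\cL+\beta)$ for general $\beta\in\PB$. Then the image of $H^0(\cD)$ in $\cO_Z$ contains $J\cO_Z$.
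\end{lemm}

\begin{proof}
We first show that $\cF=(bf)_*(mK_X+P-(m-2)f^*\cL)$ is cgg at the general point of $b(Y)$. Let $V\to\PY$ be a smooth model of $\widetilde X\dashrightarrow\PY$, and let $h:V\to B$ be the induced map. Since $\pi^*\cL\subset\omega_{\PY}$, the trace gives a generically surjective map
\[
\cF'=h_*(mK_{V/\PY}+2K_{\PY}+P)\longrightarrow\cF.
\]
It suffices to find an $IT^0$ subsheaf of $\cF'$ of full rank. We may first make a base change by a multiplication map of $B$, since $\cF'$ is a direct summand of the push-forward of its pull-back. So we may assume that $K_{\PY}-H$ is big for some ample $H$ on $B$.

The relative $m$-Bergman kernel metric on $mK_{V/\PY}+P$ is semipositive, and local sections of the direct image are locally bounded for it over a dense open subset of $\PY$ (\cite[Thm.~0.1]{BP}, \cite{PT}). Its $\frac{m-1}m$-th power, a flat metric on $P$, and the metric of an effective $\mathbf Q$-divisor in the class $K_{\PY}-H$ give a semipositive metric on $(m-1)K_{V/\PY}+P+K_{\PY}-H$. Its multiplier ideal cuts out a subsheaf of $\cF'$ of full rank. This subsheaf is $IT^0$ by Koll\'ar vanishing with multiplier ideals \cite[Thm.~D]{FM}.

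By base change and Nakayama's lemma, the local sections of $f_*(\omega_X^m\otimes P)$ near $Z_Y$ surject onto $\cO_Z$. As $b$ is finite over a neighbourhood of $b(Z_Y)$, the sections of $\cF\otimes\beta^{-1}$, for general $\beta$, generate $\cO_Z$ as an $\cO_{Z_Y}$-module. Multiply them by the sections of $(m-2)\cL+\beta$.
\end{proof}

A \emph{line} is an elliptic curve $C\subset Y$ through a generic point with $M\cdot C=1$. It maps onto a translate of an elliptic curve $E\subset B$, and is a connected component of a smooth fibre of $Y\to B/E$.

\begin{prop}\label{prop:base}
Let $Z\subset Y$ be generic, let $k\geq1$, and let $\beta\in\PB$ be general.
\begin{enumerate}
\item Let $M_2,\dots,M_k$ be line bundles all of whose twists by $\PB$ are effective. If $\len Z\leq k$, then $\cL+M_2+\dots+M_k+\beta$ separates $Z$.
\item If $\len Z\leq2k-1$ and $\cL+(k-1)M+\beta$ does not separate $Z$, then some line meets $Z$ in length at least $k+1$.
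\end{enumerate}
\end{prop}

\begin{proof}
(1) Choose families of nonzero sections $s_i(\alpha)$ of $M_i+\alpha$. They restrict to unit families on $Z$, and so does $s$. This settles $k=1$. Let $k\geq2$ and let $Z$ be a minimal counterexample. By induction and Lemma \ref{lem:limits}(1), every $s_i$ is flat along $\PB$. In particular $Z$ lies in a fibre of $b$. By Lemma \ref{lem:bundle}(1), $\cO_Z$ is then spanned by finitely many sections $t$ of twists of $\cL$. The products $t\,s_2(\alpha_2)\cdots s_k(\alpha_k)$ of total twist $\beta$ also span it, a contradiction.

(2) Put $L_k=\cL+(k-1)M$, and let $W_k(\beta)$ be the image of $H^0(L_k+\beta)$. We first consider a curve $C$ that is a component, through a generic point, of a fibre of $Y\to B/E$, with $E$ elliptic.

\medskip\noindent\textbf{Claim.} Let $i\geq2$. If the general twist of $L_i|_C$ does not separate $Z'\subset C$, then $\len Z'\geq i+1$. If $C$ is not a line, then $\len Z'\geq2i$.
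\medskip

The image of $\PB$ in $\Pic^0(C)$ is an elliptic curve. So a class that stays effective under all these twists has degree at least $1$, and at least $2$ if $g(C)\geq2$. This applies to $M|_C$ and, by Serre duality, to $K_C+Z'-L_i$. If $g(C)\geq2$, then $\cL\cdot C\geq\deg K_C$ gives $\len Z'\geq2(i-1)+2$. If $g(C)=1$, then $\cL\cdot C\geq M\cdot C$ gives $\len Z'\geq i\,M\cdot C+1$. This proves the claim.

By (1), it is enough to show that a minimal $W_k$-dependent $Z$ of length at most $2k-1$ lies on a line. We use induction on $k$; by (1) we have $k\geq2$. Let $c$ be a family of lines in $W_k^\perp$. By (1) again, Lemma \ref{lem:limits}(2) applies with $W=W_{k-1}$ and $\lambda=k$.

Suppose $W_{k-1}^\perp$ has rank at most $2$. Lemma \ref{lem:conv} gives $\dim(\nu_s(\alpha)+\nu_c(\gamma))\leq1$. The argument for (1) shows that $s$ is not flat along $\PB$, so $\nu_s\neq0$. Hence $\nu_c$ is constant, and $c$ is flat along some $\PB'$ of codimension at most $1$. By Lemma \ref{lem:fibre}, $c(\gamma)$ annihilates the sections of $L_k-\gamma$ on the fibre $F\supset Z$. So $F$ is a curve, and the claim applies with $i=k$ to each component meeting $Z$. There is room for only one such component, and it is a line.

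Otherwise $Z$ contains a $W_{k-1}$-dependent scheme of length at most $2k-3$. Then $k\geq3$, and by induction a line $C$ meets $Z$ in length at least $k$. Let $B'=B/E$ be the corresponding quotient. As $h^0(C,M+\alpha)=1$, the family $s$ is flat along $\PB'$ on $Z\cap C$, hence on $Z$ by Lemma \ref{lem:extend}. For a fixed general $\gamma$, the products $s(\alpha)c(\gamma)$ form a flat family in $W_{k-1}^\perp$ with full support. By Lemma \ref{lem:fibre} and the claim, each component of the fibre that meets $Z$ does so in length at least $k$. Hence $Z\subset C$.
\end{proof}

\section{Varieties of general type}

\begin{theo}\label{thm:gt}
Let $X$ be of general type and maximal Albanese dimension. Then $mK_X+P$ is birationally $(2m-4)$-very ample for all $m\geq2$ and $P\in\Pic^0(X)$.
\end{theo}

\begin{proof}
For $m=2$ this follows from Lemma \ref{lem:nonvan}. Let $m\geq3$ and use induction on $\dim X$. Suppose that $Z$ is a minimal generic scheme not separated by $mK_X+P$, of length $\ell\leq2m-3$. Let $c$ be a nonzero functional on $\cO_Z$ annihilating $H^0(mK_X+P)$. By minimality, $c$ annihilates no nonzero ideal.

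For a standard component $T$, let $Z_T\subset Y$ be the image of $Z$. Each $Z\cap X_y$ is generic in $X_y$ over the algebraic closure of $k_0(y)$. So Lemma \ref{lem:lift} applies, by induction and Lemma \ref{lem:generic}.

\medskip\noindent\textbf{Claim 1.} For every $T$ and general $\beta\in\PB$:
\begin{enumerate}
\item[(a)] no fixed ideal $J\neq0$ of $\cO_{Z_T}$ has $J(\beta)$ in the image of $H^0((m-2)\cL+\beta)$, and $\len Z_T\geq m-1$;
\item[(b)] if $\cL'$ belongs to a standard component with the same $\PB$, then $(m-2)\cL+\cL'+\beta$ does not separate $Z_T$;
\item[(c)] some line $C$ meets $Z_T$ in length at least $m$.
\end{enumerate}

Part (a) follows from Lemma \ref{lem:lift} and Proposition \ref{prop:base}(1). By Lemmas \ref{lem:bundle}(2) and \ref{lem:nonvan}, all twists of $mK_X+P-f^*((m-2)\cL+\cL')$ are effective. So the twist by $-\beta$ has a section $n$ that is a unit on $Z$. If (b) failed, the subring $\cO_{Z_T}\subset\cO_Z$ would be isotropic for the nondegenerate form $(u,v)\mapsto c(nuv)$. This is impossible, as $m-1>\ell/2$. Part (c) follows from (b) and Proposition \ref{prop:base}(2) with $k=m-1$.

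Note that any map contracting $C$ sends $Z_T$ to a scheme of length at most $\ell-(m-1)\leq m-2$.

\medskip\noindent\textbf{Claim 2.} For every $T$, the map $b:Y\to B$ is birational.
\medskip

The map $b$ is the Albanese map of $Y$, since the general fibres of $f$ map onto translates of $\ker(A\to B)$. By (F3) we need only exclude $\kappa(Y)>0$. In that case $V^0(\omega_Y)$ has a positive-dimensional component $T'=\tau'+\PB'$. As $R^jf_*\omega_X=\omega_Y$, Koll\'ar's decomposition \cite{Ko} and (F3) show that $T'$ is a standard component for $X$.

On a general curve in the family of $C$, all the bundles $K_Y+\tau'+\beta'$ with $\beta'\in\PB'$ are effective of degree $0$. So $Y\to B'$ contracts $C$. Thus $\len Z_{T'}\leq m-2$, contradicting Claim 1(a).

\medskip\noindent\textbf{Claim 3.} The map $a$ is birationally a Galois cover of $A$ with abelian group $G$. For each character $\chi\neq1$, the $\chi$-eigensheaf of $a_*\omega_X$ is $p_\chi^*(b_*\cL_\chi)\otimes\tau_\chi^{-1}$ for some standard component $\tau_\chi+\PB_\chi$, where $p_\chi:A\to B_\chi$. The sheaf $b_*\cL_\chi$ is $M$-regular.
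\medskip

By Claim 2, $a$ is surjective. Write $a_*\omega_X=\bigoplus p_i^*\cF_i\otimes\tau_i^{-1}$ as in (F2). The locus $V^0$ of the $i$-th summand is $T_i=\tau_i+\PB_i$. If $j$ is its codimension, then $T_i\subset V^j(\omega_X)$. So $T_i$ is standard or is the origin. In the latter case we take $Y$ to be a point.

Each summand with $T_{i'}\subset T_i$ contributes a nonzero direct summand to $R^jp_{i*}(a_*\omega_X\otimes\tau_i)=b_*\cL_i$. This sheaf is torsion-free of rank one by Claim 2. Hence $\cF_i=b_*\cL_i$, and there are no inclusions among the $T_i$.

A nonzero map between two summands would be injective, and would give such an inclusion. So the map $p_i^*b_*\cL_i\otimes\tau_i^{-1}\to a_*\omega_X$ from the proof of Lemma \ref{lem:bundle} lands in the $i$-th summand. It is given by eigenforms of a cyclic cover of $B_i$. Dividing by a volume form of $A$, we see that the $i$-th summand is generically spanned by a function $y_i\in\C(X)$ with a power in $\C(A)$. If $T_i$ is the origin, then $y_i=1$. Since $\C(X)=\bigoplus\C(A)y_i$, Kummer theory proves the claim.

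\medskip
Fix $\chi\neq1$, and write $Z_\chi\subset B_\chi$ for the image of $Z$. Let $E_\chi\subset B_\chi$ be the elliptic curve under the line of Claim 1(c), and let $L_\chi$ be the reflexive hull of $b_*\cL_\chi$. It is ample. The sheaf $b_*\cL_\chi$ is cgg, and a general translate of $E_\chi$ avoids any given set of codimension $2$. Hence $L_\chi\cdot E_\chi=M\cdot C=1$.

Therefore $E_\chi\to B_\chi\to\PB_\chi\to\widehat E_\chi$ is an isomorphism, and the polarized variety splits as $B_\chi=E_\chi\times B'_\chi$. Let $\theta_\chi$ be the pull-back of the degree one factor of $L_\chi$, and put $N_\chi=\cL_\chi-\theta_\chi$. A section of a general twist of $\cL_\chi$ is divisible by the section of the corresponding twist of $\theta_\chi$. So $N_\chi+\beta'$ is effective for general, hence for all, $\beta'\in\PB'_\chi$. Its sections are pulled back from $B'_\chi$.

Let $D_\chi\subset A$ be the reduced divisor along which $\chi$ ramifies. By \cite{Pa}, $p_\chi^*L_\chi$ is numerically a positive combination of the components of $D_\chi=D_{\chi^{-1}}$, and its sum with $p_{\chi^{-1}}^*L_{\chi^{-1}}$ is numerically $D_\chi$. Comparing stabilizers, we find that $B_{\chi^{-1}}=B_\chi$, and that $D_\chi=p_\chi^*\bar D_\chi$ with $\bar D_\chi\equiv L_\chi+L_{\chi^{-1}}$.

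\medskip\noindent\textbf{Claim 4.} The scheme $Z_\chi$ lies in a translate of $E_\chi$, and $\bar D_\chi\cdot E_\chi=2$.
\medskip

The image $Z'$ of $Z_\chi$ in $B'_\chi$ has length at most $m-2$. A unit family on a subscheme of $B'_\chi$ of length at least $2$ is never flat along $\PB'_\chi$. So Lemma \ref{lem:limits}(1) and induction on the number of factors show that the sections of a general twist of $(m-2)N_\chi$ span $\cO_{Z'}$.

Suppose $\len Z'\geq2$. Let $e\neq0$ be a socle element of $\cO_{Z'}$, at a point over which $Z_\chi$ has the smallest length. Then $J=e\cO_{Z_\chi}$ has length at most $\ell/2$; if $Z'$ has only one point, this is because $e^2=0$. So $J$ is a cyclic module of length at most $m-2$ on a translate of $E_\chi$. The sections of a general twist of $(m-2)\theta_\chi$, multiplied by $e$, span it. This contradicts Claim 1(a).

It remains to see that $E_\chi=E_{\chi^{-1}}$. If not, $Z_\chi$ lies in a coset of the finite group $\Phi=\ker(B_\chi\to B'_\chi\times B'_{\chi^{-1}})$. Consider products of a section of $N_\chi+\beta'$ and one of $N_{\chi^{-1}}+\beta''$, where $\beta'+\beta''$ is a fixed general element of $\PB_\chi$. Each product is invariant under the $\Phi$-linearization defined by $(\beta',\beta'')$. On the various components of the set of such pairs, these linearizations differ by all characters of $\Phi$. Each component contains a pair for which the product does not vanish on our coset. So these products separate the coset. Multiplying by sections that are units on $Z_\chi$ contradicts Claim 1(b) for $\cL'=\cL_{\chi^{-1}}$.

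\medskip\noindent\textbf{Claim 5.} There are nontrivial characters $\chi_1,\chi_2$ such that the identity component $S$ of $\ker(A\to B'_{\chi_1}\times B'_{\chi_2})$ maps to each of $E_{\chi_1}$ and $E_{\chi_2}$ with finite kernel.
\medskip

Put $H=\bigcap_{\chi\neq1}p_\chi^{-1}(E_\chi)$. By Claim 4, $a(Z)$ lies in a coset of $H$. So $p_\chi(H)\subset E_\chi$ has at least $m\geq3$ elements. A component of $\bar D_\chi$ of degree $0$ on $E_\chi$ is invariant under $p_\chi(H)$, and one of degree $1$ or $2$ is not. Let $\Sigma$ be the set of branch components that are not $H$-invariant. Then every $\chi\neq1$ ramifies along exactly one or two members of $\Sigma$.

Hence the character group embeds in a product of cyclic groups indexed by $\Sigma$, and every element has at most two nonzero coordinates. It contains no $(\mathbf Z/p)^3$, since a three-dimensional subspace of $\mathbf F_p^\Sigma$ surjects onto some three coordinates. So it is generated by two nontrivial characters $\chi_1,\chi_2$, possibly equal. Replacing $\chi_2$ by $\chi_1\chi_2$ if necessary, we may assume that both ramify along the same $D\in\Sigma$.

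The kernel of $A\to B_{\chi_1}\times B_{\chi_2}$ preserves the whole branch divisor. It is therefore finite, since otherwise $X$ would be covered by abelian varieties. A connected subgroup of $S$ that is trivial in $E_{\chi_1}$ preserves $D$. As $E_{\chi_2}$ does not preserve the image of $D$, that subgroup is trivial in $E_{\chi_2}$ too, so it is zero. By symmetry the claim follows.

\medskip
We can now finish; write $i$ for the index $\chi_i$. By Claim 4, $Z$ lies in a fibre $F$ of $h:X\to B'_1\times B'_2$. By Claim 5, $\dim F\leq1$. Put
\[
\Lambda=K_X+P+(m-2)(\theta_1-\tau_1)+(\theta_2-\tau_2).
\]
By Lemma \ref{lem:bundle}(2), $\Lambda+(m-2)N_1+N_2$ is a subsheaf of $mK_X+P$. The sheaf $h_*\Lambda$ is generated by twisted sections. To see this, apply (F2) to the double cover of $X$ branched along a general member of the free system $|2(m-2)\theta_1+2\theta_2|$.

Multiply each of these finitely many sections by a nonzero section of the opposite twist of $(m-2)N_1+N_2$, pulled back from $B'_1\times B'_2$. The latter restricts to a nonzero constant on $Z$, because $Z$ is generic. Hence $c$, up to a unit, annihilates $H^0(F,\Lambda)$.

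So $F$ is a curve. Each component $C$ has genus at least $2$, so it maps to $E_1$ and to $E_2$ with degree at least $2$. Thus $\Lambda\cdot C\geq2g(C)-2+2(m-1)$, and $\Lambda|_F$ separates all schemes of length at most $2m-3$. This is a contradiction.
\end{proof}

\section{Varieties not covered by curves of genus two}

In this section $X$ has maximal Albanese dimension, $\chi(\omega_X)>0$, and $X$ is not covered by curves of geometric genus $2$. We use Setting \ref{set:basic} with $Y=X$, $B=A$ and $\cL=K_X$, and take $M$ and $s$ from Lemma \ref{lem:bundle}. Then $X$ is of general type, and every curve through a generic point has geometric genus at least $3$.

\begin{theo}\label{thm:gap}
For all $m\geq4$ and $P\in\Pic^0(X)$, the bundle $mK_X+P$ is birationally $(3m-6)$-very ample.
\end{theo}

There are no lines on $X$. So Proposition \ref{prop:base}(2) gives:
\begin{equation}\label{eq:2k}
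\parbox{0.8\textwidth}{a generic scheme not separated by the general twist of $K_X+(k-1)M$ has length at least $2k$.}
\end{equation}
In this section $W_k(\beta)$ denotes the image of the complete system $H^0(kK_X+\beta)$.

\begin{lemm}\label{lem:codim2}
Let $k\geq3$, and let $Z$ be a generic minimal $W_k$-dependent scheme of length at most $3k-2$. Then $s|_Z$ is flat along an abelian subvariety of codimension at most $2$.
\end{lemm}

\begin{proof}
By \eqref{eq:2k}, Lemma \ref{lem:limits}(2) applies with $\lambda=2k-2$. If $W_{k-1}^\perp$ has rank at least $4$ and $k\geq4$, then $Z$ contains a minimal $W_{k-1}$-dependent scheme of length between $\lambda$ and $3k-5$. We conclude by induction and Lemma \ref{lem:extend}. Two cases remain.
\begin{enumerate}
\item[(i)] $W_{k-1}^\perp$ has rank at most $3$. Let $c$ be a family of lines in $W_k^\perp$.
\item[(ii)] $k=3$ and $W_2$ has rank at most $3$. Put $c=s$.
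\end{enumerate}
In both cases Lemma \ref{lem:conv} gives $\dim(\nu_s(\alpha)+\nu_c(\gamma))\leq2$.

Assume that the conclusion fails. Then $\nu_s$ is not constant. If $\dim\nu_c=2$, then $\nu_c$ is the span of all the $\nu_s(\alpha)$. It is thus constant, and $s$ is flat along the corresponding subvariety, contrary to assumption. So $\dim\nu_c\leq1$.

Suppose that $\nu_c=0$ or $\dim\nu_s=2$. Then $\nu_c$ lies in the intersection of the general $\nu_s(\alpha)$, which has dimension at most $1$. So $\nu_c$ is constant, and we are in case (i). By Lemma \ref{lem:fibre}, $c(\gamma)$ annihilates $H^0(F,kK_F-\gamma)$, where $F\supset Z$ is finite or a disjoint union of smooth curves of genus at least $3$. But these sections separate all schemes of length less than $4(k-1)$, a contradiction.

So $\nu_s$ and $\nu_c$ are lines, distinct for general $(\alpha,\gamma)$. As $\nu_s$ contains the conormal space of $\PB_0$, we have $\PB_0=\PA$. On a finite cover of $\PA$, the families $s$ and $c$ are thus rational maps onto two curves. For general $\beta$, the map $\alpha\mapsto(s(\alpha),c(\beta-\alpha))$ dominates the product of these curves. The span of the $s(\alpha)c(\beta-\alpha)$ is therefore locally constant in $\beta$. By invariance under monodromy, it is a direct sum of constant families, one on each fibre of $a$ meeting $Z$.

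In case (i) these are relations of $W_{k-1}$, contradicting Lemma \ref{lem:fibre} for $\PB'=\PA$. In case (ii), for each such fibre, $W_2$ contains a constant element that is a unit on that fibre and zero on the others. Multiplying by the twisted sections that generate $a_*\omega_X$, we get $W_3(\beta)=\cO(\beta)$. This is again a contradiction.
\end{proof}

For a smooth curve, $W^r_d$ and $W_d^0$ denote the usual Brill--Noether loci. The monodromy argument below is in the spirit of \cite{AH}.

\begin{lemm}\label{lem:lowdeg}
Let $C\subset X$ be an integral curve through a generic point, with normalization $\widetilde C$. Let $A_C$ be the image of $\PA$ in $\Pic^0(\widetilde C)$. Then $M\cdot C\geq2$. Moreover, if $M\cdot C\leq3$, the following hold.
\begin{enumerate}
\item If $\dim A_C=1$, then on every generic subscheme of $X$ contained in $C$, the family $s$ is flat along an abelian subvariety of codimension one.
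\item If $\dim A_C=2$, then $C$ is smooth of genus $3$ and $M\cdot C=3$. For $m\geq3$ and every $P\in\PA$, the map $H^0(X,mM+P)\to H^0(C,mM+P)$ is onto.
\end{enumerate}
\end{lemm}

\begin{proof}
Put $d=M\cdot C$ and $g=g(\widetilde C)\geq3$. Then $W_d^0$ contains $M+A_C$, which has positive dimension, so $d\geq2$. Let $d\leq3$. By Martens' theorem and Riemann--Roch, $W_d^1$ is finite or a copy of $\widetilde C$. So $h^0(\widetilde C,M+\alpha)=1$ for general $\alpha$. Hence $s|_C$ is constant on general cosets of $\ker(\PA\to A_C)^0$, which proves (1).

If $d\leq g-1$, an abelian variety contained in $W_d^0$ has dimension at most $d/2$ \cite{DF}. So in case (2) we have $g=d=3$. For general $\gamma$, let $V$ be the span of the $s(\alpha)s(\gamma-\alpha)$ in the four-dimensional space $H^0(\widetilde C,2M+\gamma)$. It has no base points, and these products give a two-dimensional family of divisors.

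Suppose $\dim V=3$, so that the general member of $V$ is such a product. If the map to the plane is not birational onto its image, then $2M+\gamma$ is twice a $g^1_3$, or is pulled back by a double cover of a curve of genus at most $1$. Such classes depend on at most one parameter, so this does not happen for general $\gamma$. The monodromy of a general line section is therefore the full symmetric group. Hence every triple in it has class in $M+A_C$. This gives $p-q\in A_C$ for general $p,q\in\widetilde C$, which is absurd. So $\dim V=4$.

For $i\geq3$ and any $P$, two general sections $s(\alpha_1),s(\alpha_2)$ have no common zero on $\widetilde C$, and $H^1(\widetilde C,(i-2)M+P-\alpha_1-\alpha_2)=0$. By the Koszul sequence and induction on $i$, products of $i$ members of $s$ span $H^0(\widetilde C,iM+P)$. This system is very ample, so $\widetilde C=C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
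Suppose that $Z$ is a minimal generic scheme not separated by $mK_X+P$, of length $\ell\leq3m-5$. Let $c\neq0$ be a functional annihilating $H^0(mK_X+P)$. By minimality it generates $\Omega$. The products $s(\alpha)c$ are relations of $W_{m-1}$. By \eqref{eq:2k} and Lemmas \ref{lem:limits}(2) and \ref{lem:extend}, we have:
\begin{equation}\label{eq:spread}
\parbox{0.8\textwidth}{if $s$ is flat along $\PB'$ on a subscheme of $Z$ of length at least $2m-4$, then it is flat along $\PB'$ on $Z$.}
\end{equation}
Apply Lemma \ref{lem:codim2} to a minimal $W_{m-1}$-dependent subscheme of $Z$. By \eqref{eq:spread}, $s|_Z$ is flat along some $\PB'$ of codimension at most $2$. Choose $\PB'$ of least codimension, and let $F$ be the fibre of $X\to B'$ containing $Z$. By Lemma \ref{lem:fibre},
\begin{equation}\label{eq:kill}
c\ \text{ annihilates }\ s(\alpha)\,H^0(F,(m-1)K_F+P-\alpha)\ \text{ for general }\alpha.
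\end{equation}
In particular $F$ is not finite.

Suppose $F$ is a curve. By \eqref{eq:kill} and the Koszul sequence of two general members of $s$, the functional $c$ annihilates $H^0(F,(m-1)K_F+M+P)$. On each component, this bundle exceeds the canonical bundle in degree by at least $4(m-2)+2>\ell$. So it separates $Z$, a contradiction.

Thus $F$ is a surface, and $\PB'$ has codimension $2$. Let $S$ be a component of $F$ meeting $Z$. It is generically finite over an abelian surface, so $\dim A_C\leq2$ for all curves $C\subset S$. Also $M|_S$ is nef and big. Put $L=((m-1)M+P)|_S$. For general $\gamma$ we have
\[
H^1(S,K_S+(m-3)M+\gamma)=H^2(S,K_S+(m-4)M+\gamma)=0.
\]
By \eqref{eq:kill} and the Koszul complex of three general members of $s$, the bundle $K_S+L$ does not separate $Z\cap S$. Let $Z'\subset Z\cap S$ be minimal with this property. By \eqref{eq:2k}, $\len Z'\geq2m-2$.

We claim that $M^2\geq4$ on $S$. Let $C$ be the divisor of a very general $s(\alpha)$ on $S$. All its components pass through generic points. If $M^2\leq3$, then $C$ is integral by Lemma \ref{lem:lowdeg}. As $C^2>0$, it is not contracted by a map from $S$ onto an elliptic curve, so $\dim A_C=2$. Then $C$ is smooth of genus $3$, and $4=C^2+K_S\cdot C\geq2M\cdot C=6$. This proves the claim.

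Hence $L^2\geq4(m-1)^2>4\ell$; here we use $m\geq4$. The theorem of Beltrametti and Sommese \cite[Thm.~2.1 and its proof]{BS} applies to a nef $L$ with $L^2>4\ell$ and a minimal non-separated $Z'$ of length at most $\ell$. It gives an effective divisor $D\supset Z'$ with
\[
L\cdot D-\ell\leq D^2<\tfrac12L\cdot D.
\]
Put $d=M\cdot D$. Then $(m-1)d<2\ell$, so $d\leq5$. The Hodge index theorem gives $4D^2\leq d^2$. For $d=4$ we would have $D^2\geq m+1\geq5$, and for $d=5$ we would have $D^2\geq2m\geq8$. So $d\leq3$.

By Lemma \ref{lem:lowdeg}, exactly one component $C$ of $D$ meets $Z'$, and it has multiplicity one. So $Z'\subset C$ and $M\cdot C\leq3$. If $\dim A_C=1$, then Lemma \ref{lem:lowdeg}(1) and \eqref{eq:spread} contradict the choice of $\PB'$. If $\dim A_C=2$, the sections of $mM+P\subset K_S+L$ cut out a complete system of degree $3m$ on the smooth curve $C$ of genus $3$. This system separates all schemes of length at most $3m-5$, contradicting the choice of $Z'$.
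\end{proof}

\section{Arbitrary Kodaira dimension}

\begin{theo}\label{thm:iitaka}
Let $X$ be of maximal Albanese dimension, with Iitaka fibration $g:X\to W$.
\begin{enumerate}
\item If $m\geq3$ and $P\in\Pic^0(X)$ is trivial on the general fibre of $g$, then $g_*(\omega_X^m\otimes P)$ is birationally $(m-3)$-very ample.
\item If $m\geq2$ is even, then $g_*\omega_X^m$ is birationally $(m-2)$-very ample.
\end{enumerate}
\end{theo}

\begin{proof}
Since $K_X$ is effective, the cases $m=2$ and $\kappa(X)=0$ are clear. Otherwise we use induction on $\dim X$. Take a positive-dimensional component $T=\tau+\PB$ of $V^0(\omega_X)$ in Setting \ref{set:basic}. Let $Z\subset W$ be generic, of length at most $m-2$ in case (1) and at most $m-1$ in case (2). Let $Z_Y$ be its image in $Y$.

If $\len Z_Y\leq m-2$, then the general twist of $(m-2)\cL$ separates $Z_Y$, by Proposition \ref{prop:base}(1). The induction hypothesis and Lemma \ref{lem:lift} show that $Z$ is separated.

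In the remaining case, $m$ is even and $Z\to Y$ is an embedding of length $m-1$. By (F3), $-T$ is also a standard component. It gives a line bundle $\cL'$ on a common model $Y$, with $K_X-\tau-f^*\cL'$ effective. Hence $mK_X-\frac m2f^*(\cL+\cL')$ is effective. By Proposition \ref{prop:base}(1), $\frac m2\cL+(\frac m2-1)\cL'+\beta$ separates $Z_Y$ for general $\beta$. Multiplying by a section of $\cL'-\beta$ that is a unit on $Z_Y$ finishes the proof.
\end{proof}

We close with the examples showing that Theorem A is optimal.

\begin{exam}\label{ex:curves}
Suppose that $X$ is covered by curves of geometric genus $g$ and canonical degree $d$. Suppose also that $mK_X-K_{\widetilde C}$ is free of positive degree on the normalization $\widetilde C$ of a general one. A general divisor of this system lies in any given dense open set. It is not separated by $mK_X$, and has length $md-2g+2$.

If $X$ is of general type and $g=2$, then $d\leq2$, and $d=2$ by Theorem \ref{thm:gt}. So for $m\geq3$, the bundle $mK_X$ is not birationally $(2m-3)$-very ample. For a product with a curve of genus $2$ this also holds when $m=2$.

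Now let $\Theta$ be the theta divisor of the Jacobian of a very general curve $C$ of genus $3$. It is covered by translates of $C$, which have $d=3$. Let $X$ be the product of $\Theta$ with any number of curves of genus $3$. Then $\chi(\omega_X)>0$ and $X$ contains no curve of geometric genus $2$. For $m\geq4$, the bundle $mK_X$ is not birationally $(3m-5)$-very ample.
\end{exam}

\begin{exam}
Let $(A,\Theta)$ be a simple principally polarized abelian surface, and let $a:X\to A$ be the double cover branched along a smooth member of $|2\Theta|$. Then $K_X=a^*\Theta$, $K_X^2=4$ and $\chi(\omega_X)=1$.

A covering family of curves of genus $2$ would have $K_X\cdot C=2$, hence $C^2=0$ by the Hodge index theorem and parity. It would thus be a pencil. Its base would be rational, as $A$ is simple, and then $q(X)=2$ would make $X$ birational to $C\times\mathbf P^1$ \cite{Be}. So there is no such family.

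For general $\alpha$, the curves in $|K_X+\alpha|$ and $|K_X-\alpha|$ meet in four points, which lie in any given dense open set. The Koszul complex shows that $3K_X$ does not separate them. So Theorem A(3) fails for $m=3$.
\end{exam}

\begin{exam}\label{ex:iitaka}
Let $C\to E$ be a double cover of an elliptic curve, branched at two points $q_1,q_2$. Let $X=(C\times E')/(\mathbf Z/2)$, where the group acts on the elliptic curve $E'$ by a nontrivial translation. The Iitaka base is $E$, and
\[
H^0(X,mK_X)=H^0(E,\lfloor m/2\rfloor(q_1+q_2)).
\]
A general member of this system has length $2\lfloor m/2\rfloor$ and is not separated. Taking products with curves of genus at least $2$ and with abelian varieties, we see that Theorem A(1) is optimal whenever $0<\kappa(X)<\dim X$.
\end{exam}

\begin{thebibliography}{BDELU}
\bibitem[AH]{AH} Abramovich, D. and Harris, J., {\em Abelian varieties and curves in $W_d(C)$}, Compositio Math. {\bf 78} (1991).
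\bibitem[AM]{AM} Alagal, W. and Maciocia, A., {\em Critical $k$-very ampleness for abelian surfaces}, arXiv:1401.4046.
\bibitem[BDELU]{BDELU} Bastianelli, F., De Poi, P., Ein, L., Lazarsfeld, R., and Ullery, B., {\em Measures of irrationality for hypersurfaces of large degree}, Compositio Math. {\bf 153} (2017).
\bibitem[Be]{Be} Beauville, A., {\em L'in\'egalit\'e $p_g\geq2q-4$ pour les surfaces de type g\'en\'eral}, Bull. Soc. Math. France {\bf 110} (1982).
\bibitem[BS]{BS} Beltrametti, M. and Sommese, A.J., {\em Zero cycles and $k$-th order embeddings of smooth projective surfaces}, Sympos. Math. {\bf 32}, Academic Press, 1991.
\bibitem[BP]{BP} Berndtsson, B. and P\u aun, M., {\em Bergman kernels and subadjunction}, arXiv:1002.4145.
\bibitem[BCHM]{BCHM} Birkar, C., Cascini, P., Hacon, C.D., and McKernan, J., {\em Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. {\bf 23} (2010).
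\bibitem[CH1]{CH1} Chen, J.A. and Hacon, C.D., {\em Pluricanonical maps of varieties of maximal Albanese dimension}, Math. Ann. {\bf 320} (2001).
\bibitem[CH2]{CH2} Chen, J.A. and Hacon, C.D., {\em Linear series of irregular varieties}, Algebraic geometry in East Asia (Kyoto, 2001), World Scientific, 2002.
\bibitem[CJ]{CJ} Chen, J.A. and Jiang, Z., {\em Positivity in varieties of maximal Albanese dimension}, J. Reine Angew. Math. {\bf 736} (2018).
\bibitem[DF]{DF} Debarre, O. and Fahlaoui, R., {\em Abelian varieties in $W^r_d(C)$ and points of bounded degree on algebraic curves}, Compositio Math. {\bf 88} (1993).
\bibitem[EL]{EL} Ein, L. and Lazarsfeld, R., {\em Singularities of theta divisors and the birational geometry of irregular varieties}, J. Amer. Math. Soc. {\bf 10} (1997).
\bibitem[FM]{FM} Fujino, O. and Matsumura, S., {\em Injectivity theorem for pseudo-effective line bundles and its applications}, Trans. Amer. Math. Soc. Ser. B {\bf 8} (2021).
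\bibitem[GL]{GL} Green, M. and Lazarsfeld, R., {\em Higher obstructions to deforming cohomology groups of line bundles}, J. Amer. Math. Soc. {\bf 4} (1991).
\bibitem[H]{H} Hacon, C.D., {\em A derived category approach to generic vanishing}, J. Reine Angew. Math. {\bf 575} (2004).
\bibitem[J]{J} Jiang, Z., {\em On varieties of maximal Albanese dimension}, arXiv:0909.4817.
\bibitem[JLT]{JLT} Jiang, Z., Lahoz, M., and Tirabassi, S., {\em On the Iitaka fibration of varieties of maximal Albanese dimension}, Int. Math. Res. Not. (2013), arXiv:1111.6279.
\bibitem[Ka]{Ka} Kawamata, Y., {\em Characterization of abelian varieties}, Compositio Math. {\bf 43} (1981).
\bibitem[Ko]{Ko} Koll\'ar, J., {\em Higher direct images of dualizing sheaves I, II}, Ann. of Math. {\bf 123} and {\bf 124} (1986).
\bibitem[Pa]{Pa} Pardini, R., {\em Abelian covers of algebraic varieties}, J. Reine Angew. Math. {\bf 417} (1991).
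\bibitem[PP1]{PP1} Pareschi, G. and Popa, M., {\em Regularity on abelian varieties I}, J. Amer. Math. Soc. {\bf 16} (2003).
\bibitem[PP2]{PP2} Pareschi, G. and Popa, M., {\em Regularity on abelian varieties III: further applications}, arXiv:math/0306103.
\bibitem[PPS]{PPS} Pareschi, G., Popa, M., and Schnell, C., {\em Hodge modules on complex tori and generic vanishing for compact K\"ahler manifolds}, Geom. Topol. {\bf 21} (2017).
\bibitem[PT]{PT} P\u aun, M. and Takayama, S., {\em Positivity of twisted relative pluricanonical bundles and their direct images}, J. Algebraic Geom. {\bf 27} (2018).
\bibitem[S]{S} Simpson, C., {\em Subspaces of moduli spaces of rank one local systems}, Ann. Sci. \'Ecole Norm. Sup. {\bf 26} (1993).
\bibitem[Ti]{Ti} Tirabassi, S., {\em On the tetracanonical map of varieties of general type and maximal Albanese dimension}, arXiv:1103.5236.
\end{thebibliography}
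\end{document}
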